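\documentclass[pra,twocolumn,superscriptaddress]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm,hyperref}

\begin{document}
\title{The largest pure spin supercurrent in ultracold Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pure spin current in a spin-1 Bose-Einstein condensate can be turned into a super-flow by the quadratic Zeeman effect. Its critical velocity is known for the uniform counterflow within the mean field theory. Here we show that this velocity is an absolute limit, and we find the limit for every integer spin $F$. For atoms of mass $M$ with contact interactions and Zeeman energy $\lambda F_z^2$, the spin current per atom of any energetically stable flow obeys $MJ^2\le 2\lambda(C-\langle F_z^2\rangle)(C-3\langle F_z^2\rangle)$, where $C=F(F+1)$. The inequality holds for every many-body state, at any interaction strength and temperature, and in any spin-independent potential. The maximal current that it allows is reached with two-body interactions for $F=1,2$ and $\lambda<0$. If multi-body contact interactions are admitted, it is optimal for all $F$ and both signs of $\lambda$. To prove this we obtain in closed form the critical currents of two families of flows with arbitrary spin. Limits are also derived for circular flows, optical lattices, spin-orbit coupling and interactions of finite range. Possible experimental tests are described.
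\end{abstract}
\maketitle

\section{Introduction}
Since the work of Landau~\cite{landau}, a flow has been called a super-flow when no weak perturbation can lower its energy. For a long time the flowing quantity in a Bose gas was only mass. Spinor Bose-Einstein condensates (BECs)~\cite{ku} added a second possibility, a flow of spin with no flow of mass.

The simplest such flow is the counterflow of the $m=\pm1$ components of a spin-1 BEC. Fujimoto and Tsubota found it to be unstable~\cite{ft}. Zhu, Sun and Wu~\cite{zsw}, in work reviewed in Ref.~\cite{zw}, showed that a quadratic Zeeman energy $\lambda m^2$ with $\lambda<0$ suppresses its decay into the $m=0$ component up to the relative velocity
\begin{equation}\label{v0}
v_0=2\sqrt{2|\lambda|/M}.
\end{equation}
This threshold was observed by Kim, Seo and Shin~\cite{shin}. Critical spin currents were later calculated for the ferromagnetic spin-1 BEC~\cite{duine,sonin18}. There is a parallel literature on easy-plane magnets~\cite{sonin10} and noncollinear magnets~\cite{kovalev,zarzuela}.

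These calculations choose a particular classical order parameter and examine its excitations. They leave open whether another state can carry more, for example a textured, strongly correlated or thermal one. The exact results known to us do not decide this. The Bloch theorem~\cite{bohm,nussinov} forbids a current in equilibrium, but it uses a twist that changes the winding number and so says nothing about a metastable flow. The sum rules of spinor gases~\cite{kunimi,blakie} have been applied to states without current.

In this work we find the largest spin current that any state can carry as a super-flow. Our tool is a sum rule with a term proportional to the current. A term of this kind is known in metallic ferromagnets as the Doppler shift of spin waves, where it was used to estimate the current that closes the spin wave gap~\cite{doppler}. In a spinor gas it leads to an exact inequality that requires no magnetic order. We then prove that the inequality cannot be improved. For spin 1 and $\lambda<0$ the limit is precisely the current of the counterflow at the velocity (\ref{v0}).

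We set up the problem and derive the sum rule in Sec.~\ref{basics}. The upper limits for various flows are obtained in Sec.~\ref{limit}. In Sec.~\ref{critical} we compute critical velocities for arbitrary spin and use them to show optimality. Experiments are discussed in Sec.~\ref{expe}, and Sec.~\ref{summary} is a summary.

\section{Basic concepts of spin superfluidity}\label{basics}
\subsection{Landau's argument for a many-body state}
We consider $N$ atoms of integer spin $F\ge1$ in any dimension. With $\hbar=M=1$ the Hamiltonian is
\begin{equation}\label{ham}
H=\sum_{i=1}^N\left[\frac{\mathbf p_i^2}{2}+V(\mathbf r_i)+\lambda F_{z,i}^2\right]+W,
\end{equation}
where $V$ is an arbitrary spin-independent potential. We assume that the interaction $W$ commutes with every local spin rotation
\begin{equation}\label{rot}
R=\prod_{i=1}^N\exp[-i\bm\epsilon(\mathbf r_i)\cdot\mathbf F_i].
\end{equation}
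This is true for spin-independent forces of any range. It is also true for rotationally invariant contact interactions among two or more atoms, since atoms at the same point undergo the same rotation. Spin-dependent forces of finite range are treated in Sec.~\ref{range}. The dipolar interaction is not included.

Landau's argument needs some care beyond the mean field theory, because the energy of any excited state is lowered by a small admixture of the ground state. We therefore test a state only with perturbations that a weak magnetic field can produce. {\it We require of a super-flow that no rotation (\ref{rot}), with $\bm\epsilon$ smooth and single-valued, lowers its energy through second order in $\bm\epsilon$.} The state may be pure or mixed. An upper limit obtained from this mild requirement holds for every stricter definition of a super-flow.

If all atoms occupy one orbital $\psi$, then $R$ replaces $\psi$ by $e^{-i\bm\epsilon\cdot\mathbf F}\psi$, and the change of energy is exactly that of the Gross-Pitaevskii (GP) functional. Every GP solution that is free of Landau instability thus meets our requirement.

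Let $n_m(\mathbf r)$ and $\mathbf j_m(\mathbf r)$ be the exact density and particle current of the component $m$, and let $C=F(F+1)$. We need three combinations,
\begin{gather}
\mathbf j=\sum_m m\,\mathbf j_m,\qquad \chi=\sum_m(C-m^2)n_m,\nonumber\\
K=2\lambda\sum_m(C-3m^2)n_m .
\end{gather}
The spin current per atom along the flow direction $x$ is $J=N^{-1}\int j_x\,d\mathbf r$. We write $G_a=\langle F_a^2\rangle$ for the average per atom, so that the values of $\chi$ and $K$ per atom are
\begin{equation}
\chi_0=C-G_z\ge F,\qquad K_0=2\lambda(C-3G_z).
\end{equation}
A spin current is called pure when the mass current and $\langle F_z\rangle$ both vanish.

\subsection{Sum rule in the presence of a spin current}
We choose
\begin{equation}
\epsilon_z=0,\qquad \epsilon_x-i\epsilon_y=\theta e^{i\alpha}g(\mathbf r),
\end{equation}
where $g$ is a complex function and $\theta,\alpha$ are real constants. For one atom the generator is
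\begin{equation}
X=\bm\epsilon\cdot\mathbf F=\frac{\theta}{2}\left(e^{i\alpha}gF_++e^{-i\alpha}g^*F_-\right).
\end{equation}
From $[X,\mathbf p]=i\nabla X$ and $[F_+,F_-]=2F_z$ we obtain
\begin{equation}\label{prot}
e^{iX}\mathbf p\,e^{-iX}=\mathbf p-\nabla X-\frac{\theta^2}{2}{\rm Im}(g^*\nabla g)F_z+O(\theta^3).
\end{equation}
Let $\langle\cdots\rangle_\alpha$ denote the average over $\alpha$. It removes the terms linear in $\theta$, and it gives
\begin{align}
\langle(\nabla X)^2\rangle_\alpha&=\frac{\theta^2}{2}|\nabla g|^2(C-F_z^2),\\
\langle e^{iX}F_z^2e^{-iX}\rangle_\alpha&=F_z^2+\frac12\sin^2(\theta|g|)\,(C-3F_z^2).\label{zrot}
\end{align}
Since $V$ and $W$ are unchanged, the mean change of energy is $\theta^2\mathcal S[g]/4$ to second order, with
\begin{equation}\label{S}
\mathcal S[g]=\int d\mathbf r\left[\chi|\nabla g|^2-2\,\mathbf j\cdot{\rm Im}(g^*\nabla g)+K|g|^2\right].
\end{equation}
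If $\mathcal S[g]<0$, the coefficient of $\theta^2$ is negative for some $\alpha$. We can choose the sign of $\theta$ so that the linear term is not positive, and the energy then decreases. Therefore every super-flow satisfies
\begin{equation}\label{master}
\mathcal S[g]\ge0\quad\mbox{for all } g .
\end{equation}

For a stationary state, with probability $w_a$ in the exact eigenstate $|a\rangle$, the same expansion of $R^\dagger HR$ can be carried out in the energy basis. With $A=\sum_i g(\mathbf r_i)F_{+,i}$ it gives
\begin{equation}\label{sumrule}
\mathcal S[g]=\sum_{a,b}w_a(E_b-E_a)\left(|A_{ba}|^2+|(A^\dagger)_{ba}|^2\right).
\end{equation}
Thus Eq.~(\ref{master}) says that transverse spin excitations cost energy on average. For a plane wave $g$, the terms with $\chi$ and $K$ in Eq.~(\ref{S}) are contained in the $f$-sum rule of Baillie and Blakie~\cite{blakie}.

A linear Zeeman energy $-pF_z$ adds $2p\int|g|^2\sum_m mn_m\,d\mathbf r$ to $\mathcal S$. For $|g|=1$ this is zero in a pure spin current. In that case $A$ and $A^\dagger$ have equal total weight, so they create excitations of opposite spin in equal numbers. We omit the linear Zeeman energy from now on.

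\section{Upper limit of the spin current}\label{limit}
In this section we apply Eq.~(\ref{master}) to several kinds of flow. No mean field approximation is made.

\subsection{Planar flow}\label{planar}
For $g=e^{iqx}$ we have
\begin{equation}\label{parabola}
\mathcal S/N=\chi_0q^2-2Jq+K_0 .
\end{equation}
The minimum is at $q=J/\chi_0$, and we arrive at our main result. {\it Every super-flow of the Hamiltonian (\ref{ham}) obeys}
\begin{equation}\label{bound}
J^2\le2\lambda\,(C-G_z)(C-3G_z).
\end{equation}
For an open or trapped system $q$ is arbitrary, and Eq.~(\ref{bound}) holds as written. On a ring of length $L$ there is an allowed $q$ within $\pi/L$ of $J/\chi_0$. One then adds $(\pi\chi_0/L)^2$ to the right side, a term that disappears for a long ring.

We next maximize over $0\le G_z\le F^2$. For $\lambda>0$ the maximum is at $G_z=0$. For $\lambda<0$ it is at $G_z=2C/3$ if $F\ge2$, and at $G_z=1$ if $F=1$. Restoring the mass, we find $|J|\le J_{\max}$ with
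\begin{equation}\label{jmax}
J_{\max}=\sqrt{\frac{2|\lambda|}{M}}\times
\begin{cases}
1, & \lambda<0,\ F=1,\\
F(F+1)/\sqrt3, & \lambda<0,\ F\ge2,\\
F(F+1), & \lambda>0.
\end{cases}
\end{equation}
This limit contains neither the interaction nor the density nor the potential.

Three consequences follow.

({\it i}) For $\lambda=0$ no state of a large system carries a pure spin supercurrent. The instability found in Ref.~\cite{ft} cannot be cured by strong interactions, by a lattice or by a larger spin.

({\it ii}) For $F=1$ and $\lambda<0$, let $f_0=1-G_z$ be the fraction of atoms with $m=0$. Then
\begin{equation}\label{spin1}
|J|\le\frac{v_0}{2}\sqrt{(1+f_0)(1-3f_0)}\le\frac{v_0}{2}.
\end{equation}
The counterflow with relative velocity $v$ has $J=v/2$, so no state can outperform Eq.~(\ref{v0}). Any population of $m=0$, whether from quantum depletion or from temperature, lowers the limit, and the limit vanishes at $f_0=1/3$.

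({\it iii}) A spin supercurrent needs $\lambda(C-3G_z)>0$. In particular, a gas with equally populated sublevels carries none, whatever the value of $\lambda$.

When Eq.~(\ref{bound}) is violated, the energy that can be released is macroscopic. For $g=e^{iqx}$ the rotation of one atom is $R=e^{i(qx+\alpha)F_z}e^{-i\theta F_x}e^{-i(qx+\alpha)F_z}$. This is the familiar deformation that unwinds a loop in the rotation group~\cite{sonin18}. It gives exactly
\begin{equation}\label{exactp}
R^\dagger p_xR=p_x+q\,(R^\dagger F_zR-F_z).
\end{equation}
With Eq.~(\ref{zrot}) and $s=1-\cos\theta$, we find for all angles
\begin{align}
\frac{\langle\Delta E\rangle_\alpha}{N}={}&\frac s2\,(\chi_0q^2-2Jq+K_0)\nonumber\\
&-\frac{s^2}{4}(C-3G_z)(q^2+2\lambda).
\end{align}
At $q=J/\chi_0$ the energy per atom decreases over a range of $s$ that does not shrink with $N$. By Eq.~(\ref{sumrule}), the negative-energy excitations of a stationary state then have an energy-weighted strength of at least $N(J^2-\chi_0K_0)/\chi_0$.

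\subsection{Circular flow and periodic superfluid}
For a circular flow we take $g=e^{i\ell\phi}$ in polar coordinates. Suppose that only $m=\pm F$ are occupied and that they hold vortices of winding numbers $\pm w$. Then $\chi=Fn$ and $j_\phi=Fwn/r$, where $n$ is the total density. The choice $\ell=w$ in Eq.~(\ref{master}) gives
\begin{equation}
w^2\langle r^{-2}\rangle\le-2(2F-1)\lambda .
\end{equation}
If the axis passes through the cloud, we cut $g$ off smoothly within a distance $\delta$ of it. Since $n=O(r^2)$ in the vortex core, the resulting change of $\mathcal S$ vanishes with $\delta$. At $\lambda=0$ such a flow is thus energetically unstable for every spin, trap and interaction. This was anticipated for spin 1 in Ref.~\cite{zw}.

For a long optical lattice along $x$, we consider a stationary state with periodic densities and integrate them over the transverse directions. As $F_z$ is locally conserved, $j_x$ does not depend on $x$. With $g=\exp[ij_x\int^xdx'/\chi(x')]$ the integrand of Eq.~(\ref{S}) becomes $K-j_x^2/\chi$, and hence
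\begin{equation}
J^2\le f_s\,\chi_0K_0,\qquad f_s=\left(\overline{\chi}\;\overline{\chi^{-1}}\right)^{-1}\le1 .
\end{equation}
The bar is the average over one period. When only $m=\pm F$ are occupied, $\chi\propto n$, and $f_s$ is Leggett's bound on the superfluid fraction~\cite{leggett}. Any modulation of the density then strictly lowers the limit.

\subsection{Spin-orbit coupling}
The second method of stabilization in Refs.~\cite{zsw,zw} is the Rashba spin-orbit coupling (SOC) $\gamma(F_xp_y-F_yp_x)$. We consider a trapped gas with this term and $\lambda=0$. The spin currents that couple to it are, per atom,
\begin{equation}
J_x^y=\langle F_y(p_x-\gamma F_y)\rangle,\quad J_y^x=\langle F_x(p_y+\gamma F_x)\rangle .
\end{equation}
We write the in-plane kinetic energy and the SOC as
\begin{equation}
\frac{(p_x-\gamma F_y)^2}{2}-\frac{\gamma^2}{2}F_y^2+\frac{p_y^2}{2}+\gamma F_xp_y ,
\end{equation}
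and repeat the calculation with $y$ as the quantization axis and $g=e^{i(q+\gamma)x}$.

By Eq.~(\ref{exactp}), $p_x-\gamma F_y$ changes by $q(R^\dagger F_yR-F_y)$. The first two terms therefore reproduce Eq.~(\ref{parabola}) with $\lambda=-\gamma^2/2$. In the last term $F_x$ is multiplied on average by $1-\theta^2/4$, which adds $-\gamma\langle F_xp_y\rangle$ to $\mathcal S/N$. Minimizing over $q$, and treating the other direction in the same way, we get
\begin{align}
(J_x^y)^2&\le(C-G_y)\left[\gamma^2(3G_y+G_x-C)-\gamma J_y^x\right],\nonumber\\
(J_y^x)^2&\le(C-G_x)\left[\gamma^2(3G_x+G_y-C)+\gamma J_x^y\right].
\end{align}
Both square brackets are non-negative, so their prefactors may be replaced by $C$. Let $\mathcal J^2=(J_x^y)^2+(J_y^x)^2$. Adding the two lines and using $G_x+G_y\le C$ gives $\mathcal J^2\le2C^2\gamma^2+\sqrt2\,C|\gamma|\mathcal J$, that is,
\begin{equation}
\mathcal J\le\frac{\sqrt2+\sqrt{10}}{2}\,F(F+1)|\gamma| .
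\end{equation}
The SOC can protect these currents only up to the order of $\gamma$. We do not claim that this constant is optimal.

\subsection{Interactions of finite range}\label{range}
We return to $\gamma=0$ and allow any pair potential $W_{12}$ that commutes with $\mathbf F_1+\mathbf F_2$. Define
\begin{equation}
\mathcal D=\sum_{a=x,y}[F_{a,1},[F_{a,1},W_{12}]],\quad \tau=i[W_{12},F_{z,1}].
\end{equation}
For $g=e^{iqx}$, $x_{12}=x_1-x_2$ and $a,b\in\{x,y\}$,
\begin{equation}
\langle\epsilon_a(x_1)\epsilon_b(x_2)\rangle_\alpha=\frac{\theta^2}{2}\left(\delta_{ab}\cos qx_{12}+\varepsilon_{ab}\sin qx_{12}\right),
\end{equation}
where $\varepsilon_{ab}$ is antisymmetric with $\varepsilon_{xy}=1$. We insert this in the second-order change $-\frac12[X_1+X_2,[X_1+X_2,W_{12}]]$ and use $[F_{a,2},W_{12}]=-[F_{a,1},W_{12}]$. The pair then adds to $\mathcal S$ the expectation value of
\begin{equation}
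-2(1-\cos qx_{12})\,\mathcal D-2\sin(qx_{12})\,\tau .
\end{equation}
Both $1-\cos y$ and $|y-\sin y|$ are at most $y^2/2$, so this operator is bounded above by
\begin{equation}
-2q\,x_{12}\tau+q^2x_{12}^2\left(\|\mathcal D\|+\|\tau\|\right),
\end{equation}
with norms taken in spin space.

The operator $x_{12}\tau=i[W_{12},x_1F_{z,1}+x_2F_{z,2}]$ is the spin current carried by the exchange force. We include it in $J$, which then becomes the full conserved spin current. If $w_s(\mathbf r)$ is the norm of the spin-dependent part of $W_{12}$, we have $\|\mathcal D\|\le8F^2w_s$ and $\|\tau\|\le2Fw_s$. Minimization over $q$ gives
\begin{gather}
J^2\le(\chi_0+\delta\chi)K_0,\nonumber\\
\delta\chi=\frac{8F^2+2F}{N}\sum_{i<j}\langle x_{ij}^2\,w_s(\mathbf r_{ij})\rangle .
\end{gather}
Conclusions ({\it i}) and ({\it iii}) therefore hold whenever $\delta\chi$ is finite.

\section{Critical velocities for arbitrary spin}\label{critical}
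To show that the limit can be reached, we construct stable flows. By Sec.~\ref{basics}, it is enough to find GP solutions whose energy has a non-negative second variation. We denote the interaction energy density by $U(\psi)$.

\subsection{Counterflow of the outermost components}\label{counter}
We take $\lambda<0$, any two-body contact interaction, and the state
\begin{equation}\label{cf}
\psi=\sqrt{\frac n2}\left(e^{ikx}|F\rangle+e^{-ikx}|{-F}\rangle\right).
\end{equation}
It carries the pure spin current $J=Fk$. For these two components the interaction has the form
\begin{equation}
U=\frac{c_+}{2}(n_F+n_{-F})^2+\frac{c_-}{2}(n_F-n_{-F})^2 .
\end{equation}
We assume that the state is energetically stable at $k=0$ and $\lambda=0$. {\it Then it is energetically stable if and only if}
\begin{equation}\label{kc}
k^2\le\min\left\{2(2F-1)|\lambda|,\ nc_+,\ nc_-\right\}.
\end{equation}

The proof uses the conservation of the total $m$ in a collision. No term of $U$ contains one field with $|m|<F$ and three with $m=\pm F$. Hence Eq.~(\ref{cf}) solves the GP equation with $\mu=k^2/2+\lambda F^2+c_+n$, and the perturbations split into an outer sector $m=\pm F$ and an inner sector $|m|<F$.

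The outer sector is a binary mixture in counterflow~\cite{law}. In terms of the density and phase perturbations $\delta n_\pm$ and $\varphi_\pm$, its energy density is
\begin{align}
&\sum_\pm\left[\frac n4|\nabla\varphi_\pm|^2\pm k\,\delta n_\pm\partial_x\varphi_\pm+\frac{|\nabla\delta n_\pm|^2}{4n}\right]\nonumber\\
&+\frac{c_+}{2}(\delta n_++\delta n_-)^2+\frac{c_-}{2}(\delta n_+-\delta n_-)^2 .
\end{align}
Each square bracket is at least $-k^2\delta n_\pm^2/n$, and this value is approached by long waves along $x$. The sector is stable exactly when $k^2\le nc_\pm$.

In the inner sector, conservation of $m$ allows only the terms $|\psi_m|^2|\psi_{\pm F}|^2$ and $\psi_m^*\psi_{-m}^*\psi_F\psi_{-F}+{\rm c.c.}$ The products $|\psi_{\pm F}|^2$ and $\psi_F\psi_{-F}$ are all equal to $n/2$ for any $k$. The energy density is therefore
\begin{equation}
\sum_{|m|<F}\left\{\frac{|\nabla\psi_m|^2}{2}+\left[|\lambda|(F^2-m^2)-\frac{k^2}{2}\right]|\psi_m|^2\right\}+\mathcal U,
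\end{equation}
where the quadratic form $\mathcal U$ is the same as at $k=\lambda=0$. By assumption $\mathcal U\ge0$, so the sector is stable for $k^2\le2(2F-1)|\lambda|$. By rotational invariance, $\mathcal U$ vanishes on the uniform perturbation $iF_x(|F\rangle+|{-F}\rangle)$, which lies in $m=\pm(F-1)$. This perturbation has negative energy for any larger $k$, and Eq.~(\ref{kc}) is proved.

On $m=\pm(F-1)$, the null vector forces the diagonal and pairing coefficients of $\mathcal U$ to have the same modulus $a$. The Bogoliubov spectrum of these components is then
\begin{equation}
\omega=\sqrt{\xi(\xi+2a)},\quad \xi=\frac{q^2-k^2}{2}+(2F-1)|\lambda| .
\end{equation}
For $a>0$ the flow is thus also dynamically unstable beyond the Zeeman threshold.

For spin 1 one has $c_+=c_0$, $c_-=c_2$ and $a=c_2n$, and Eq.~(\ref{kc}) reduces to the result of Refs.~\cite{zsw,zw} for $0<c_2<c_0$. For spin 2, in the notation of Ref.~\cite{ku}, $c_+=c_0+c_2/5$, $c_-=4c_1-c_2/5$ and $a=(c_1-c_2/5)n$. Our assumption holds in the nematic phase. For general $F$ it holds, for instance, when
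\begin{equation}
U=\frac{c_0}{2}|\psi|^4-\frac c2\Big|\sum_m(-1)^m\psi_m\psi_{-m}\Big|^2,\quad 0<c<c_0,
\end{equation}
because the modulus of the sum is at most $|\psi|^2$, with equality for the state (\ref{cf}).

Once $nc_\pm\ge2(2F-1)|\lambda|$, the critical current is $F\sqrt{2(2F-1)|\lambda|}$. This is Eq.~(\ref{bound}) with $G_z=F^2$ and with the sign of equality. For $F=1$ and $F=2$ it equals $J_{\max}$.

\subsection{Spin helix in a weak field}\label{helix}
We now consider a general unmagnetized phase. Let $U$, with the chemical potential included, be smooth and invariant under phase and spin rotations. Suppose that it has a local minimum at a spinor $\zeta_0$, and that its Hessian is positive in all directions normal to the symmetry orbit of $\zeta_0$. We choose the unit of density so that $|\zeta_0|=1$.

We assume $\langle\mathbf F\rangle=0$, and orient $\zeta_0$ so that the nematic tensor $\frac12\langle F_aF_b+F_bF_a\rangle$ is ${\rm diag}(G_x,G_y,G_z)$. We also assume $G_a>0$ and
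\begin{equation}
\lambda D_x>0,\quad\lambda D_y>0,\qquad D_a=G_a-G_z .
\end{equation}
The last conditions mean that the Zeeman energy selects this orientation of the $z$ axis. {\it As $\lambda\to0$, the critical current of the helix $\psi=e^{i\kappa xF_z}\zeta$ is, to leading order,}
\begin{equation}\label{jc}
J_c=\sqrt{2\lambda G_x(G_y-G_z)}+\sqrt{2\lambda G_y(G_x-G_z)} .
\end{equation}
More precisely, fix $\kappa/\sqrt{|\lambda|}$. For all sufficiently small $|\lambda|$ the helix is energetically stable if $G_z|\kappa|<J_c$ and unstable if $G_z|\kappa|>J_c$.

We first construct the helix. In terms of $\zeta$ the energy density is
\begin{equation}\label{ezeta}
\frac12|\nabla\zeta|^2+\kappa\,{\rm Im}(\zeta^\dagger F_z\partial_x\zeta)+\tilde U(\zeta),
\end{equation}
where $\tilde U=U+\Lambda|F_z\zeta|^2$ and $\Lambda=\lambda+\kappa^2/2$. A constant $\zeta$ is a solution if it is a critical point of $\tilde U$.

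Minimization normal to the orbit displaces the spinor by $O(\Lambda)$. Up to a constant it leaves the function $\Lambda\sum_aG_ae_a^2+O(\Lambda^2)$, where $\mathbf e$ is the field direction in the frame of the spinor. The leading term has a nondegenerate critical point at $\mathbf e=\hat z$. The implicit function theorem then gives a solution $\zeta=\zeta_0+O(\lambda)$, which is locally unique up to phase and rotation about $z$. For $\Lambda=0$ we take $\zeta=\zeta_0$.

The spin current is $J=\kappa G_z[1+O(\lambda)]$, and the mass current is $\kappa\langle F_z\rangle=O(|\lambda|^{3/2})$. If $\zeta_0$ is symmetric under $m\to-m$, uniqueness implies $\langle F_z\rangle=0$, and the spin current is exactly pure.

Next we perturb the solution by
\begin{equation}
\delta\zeta=i(\varphi+\bm\epsilon\cdot\mathbf F)\zeta+\nu ,
\end{equation}
where $\varphi$ and $\bm\epsilon$ are real and $\nu$ is normal to the orbit of $\zeta$. The commutation relations give
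\begin{equation}
2\,{\rm Im}\langle F_xF_zF_y\rangle=-b,\qquad b=G_x+G_y-G_z .
\end{equation}
They also show that ${\rm Im}\langle F_zF_a\rangle$ and ${\rm Im}\langle F_z^2F_a\rangle$ vanish at $\zeta_0$. For $\nu=0$ the leading part of the second variation is therefore
\begin{align}\label{Q}
\mathcal Q=\frac12\int d\mathbf r\Big[&|\nabla\varphi|^2+\sum_aG_a|\nabla\epsilon_a|^2\nonumber\\
&-\kappa b\,(\epsilon_x\partial_x\epsilon_y-\epsilon_y\partial_x\epsilon_x)\nonumber\\
&+2\Lambda\,(D_y\epsilon_x^2+D_x\epsilon_y^2)\Big].
\end{align}

The remaining terms are controlled as follows. The normal modes contribute at least $\frac12|\nabla\nu|^2+\Delta|\nu|^2$ through the first and last terms of Eq.~(\ref{ezeta}), with $\Delta>0$ independent of $\lambda$. The fields $\varphi$ and $\epsilon_z$ generate exact symmetries, so after integration by parts they appear only through gradients. With $\epsilon_\perp^2=\epsilon_x^2+\epsilon_y^2$, each term not yet counted is bounded by a constant times one of
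\begin{gather}
|\kappa||\nu||\nabla\delta\zeta|,\qquad|\lambda||\nu|\epsilon_\perp,\qquad|\lambda||\nabla\delta\zeta|^2,\nonumber\\
|\kappa\lambda|\epsilon_\perp|\nabla\delta\zeta|,\qquad\lambda^2\epsilon_\perp^2 .
\end{gather}
Since $\kappa^2=O(\lambda)$, their sum is at most
\begin{equation}\label{error}
\frac\Delta2|\nu|^2+O(\lambda)\left(|\nabla\delta\zeta|^2+|\lambda|\epsilon_\perp^2\right).
\end{equation}

It remains to examine $\mathcal Q$. Transverse gradients only increase it. For a plane wave along $x$, the fields $\epsilon_x,\epsilon_y$ give a $2\times2$ matrix with determinant
\begin{equation}
(G_xq^2+2\Lambda D_y)(G_yq^2+2\Lambda D_x)-\kappa^2b^2q^2 .
\end{equation}
The matrix is positive for all $q$ if and only if $\Lambda D_{x,y}>0$ and
\begin{equation}\label{cond}
|\kappa b|<\sqrt{2\Lambda G_xD_x}+\sqrt{2\Lambda G_yD_y}.
\end{equation}
To solve these conditions, let $\sigma={\rm sgn}\,\lambda$ and
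\begin{align}
\Sigma&=\sqrt{G_x|D_x|}+\sqrt{G_y|D_y|},\nonumber\\
P&=\sqrt{G_xG_y}-\sigma\sqrt{D_xD_y}>0 .
\end{align}
They are together equivalent to $\kappa^2b^2<\sigma(2\lambda+\kappa^2)\Sigma^2$. Direct expansion gives
\begin{gather}
b^2-\sigma\Sigma^2=P^2,\nonumber\\
G_z\Sigma=P\left(\sqrt{G_x|D_y|}+\sqrt{G_y|D_x|}\right).
\end{gather}
The condition thus reads $|\kappa|P<\sqrt{2|\lambda|}\,\Sigma$, which is $G_z|\kappa|<J_c$.

When lengths are measured in units of $|\lambda|^{-1/2}$, $\mathcal Q$ depends on $|\lambda|$ only through an overall factor. A strict inequality survives a small reduction of the diagonal coefficients. For $G_z|\kappa|<J_c$ we therefore have
\begin{equation}
\mathcal Q\ge\beta\int d\mathbf r\left(|\nabla\varphi|^2+|\nabla\bm\epsilon|^2+|\lambda|\epsilon_\perp^2\right)
\end{equation}
with $\beta>0$ independent of $\lambda$. Together with the normal modes, this dominates the error (\ref{error}), and the helix is stable. For $G_z|\kappa|>J_c$ a plane wave with $q=O(\sqrt{|\lambda|})$ and $\nu=0$ has a negative energy of order $|\lambda|$, while the error is of order $\lambda^2$. This completes the proof of Eq.~(\ref{jc}).

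By the Cauchy-Schwarz inequality, $J_c^2\le2\lambda(G_x+G_y)(D_x+D_y)$. This is again Eq.~(\ref{bound}), and equality holds when $G_x=G_y$.

Phases with an isotropic nematic tensor, such as the cyclic phase of spin 2, behave differently. Their helices have $C-3G_z=O(\lambda)$, so Eq.~(\ref{bound}) gives $J=O(\lambda)$ in place of $\sqrt{|\lambda|}$.

\subsection{Optimality of the limit}
We can now show that {\it none of the constants in Eq.~(\ref{jmax}) can be lowered} within the class of interactions of Sec.~\ref{basics}. By a rescaling of lengths, the limit $\lambda\to0$ is the same as that of strong interaction at fixed $\lambda$. The cases $F=1,2$ with $\lambda<0$ were settled in Sec.~\ref{counter}.

For the other cases with $F\ge2$ we take
\begin{equation}
\zeta_0=\sqrt{1-t}\,|0\rangle+i\sqrt{t/2}\,\big(|F\rangle+|{-F}\rangle\big),\quad0<t<1 .
\end{equation}
It has $\langle\mathbf F\rangle=0$, $G_x=G_y$ and $G_z=tF^2$.

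To find a suitable interaction, start from a smooth invariant function that equals the squared distance to the orbit of $\zeta_0$ near that orbit. Approximate it, with its first two derivatives, by a polynomial, and average the polynomial over phase and spin rotations. The result is a sum of multi-body contact interactions, a chemical potential term and a constant. By the implicit function theorem it has a nondegenerate minimal orbit through a spinor arbitrarily close to $\zeta_0$. This spinor keeps the symmetries of $\zeta_0$, the rotations by $2\pi/F$ about $z$ and by $\pi$ about $x$. Hence it is unmagnetized and its nematic tensor is diagonal.

Equation (\ref{jc}) now gives stable pure spin currents arbitrarily close to Eq.~(\ref{bound}) with $G_z=tF^2$. We approach $J_{\max}$ by choosing $tF^2=2C/3$ for $\lambda<0$ and $t\to0$ for $\lambda>0$.

The last case is $F=1$ with $\lambda>0$. Here we take $\zeta_0=\sqrt{1-t}\,|0\rangle+\sqrt{t/2}\,(|1\rangle+|{-1}\rangle)$ with small $t$. It has $(G_x,G_y,G_z)=(1,1-t,t)$ and a transverse magnetization $\langle F_x\rangle=u=2\sqrt{t(1-t)}$. Its orbit is a nondegenerate minimum of
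\begin{equation}
U=(|\psi|^2-1)^2+(|\psi^\dagger\mathbf F\psi|^2-u^2)^2 .
\end{equation}
The argument of Sec.~\ref{helix} applies, except that $\mathcal Q$ gains the term $u\int d\mathbf r\,\nabla\varphi\cdot(\nabla\epsilon_x+\kappa\epsilon_y\hat x)$. Completing the square in $\nabla\varphi$ replaces $G_x$, $b$ and $2\Lambda D_x$ in Eq.~(\ref{Q}) by $G_x-u^2$, $b-u^2$ and $2\Lambda D_x-\kappa^2u^2$. Condition (\ref{cond}) becomes
\begin{equation}
2\sqrt{1-t}<\sqrt{1-4t+\frac{2\lambda}{\kappa^2}}+\sqrt{\frac{1+2\lambda/\kappa^2}{1-2t}} .
\end{equation}
With $\kappa=J/t$, the right side exceeds the left by $(2\lambda/J^2-1/4)t^2+O(t^3)$. Every current with $J^2<8\lambda=J_{\max}^2$ is thus stable for small enough $t$ and strong enough interaction.

\section{Experimental schemes}\label{expe}
Equation (\ref{bound}) involves only the populations and mean velocities of the spin components, which can be measured after Stern-Gerlach separation.

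In the $^{23}$Na experiment of Ref.~\cite{shin}, $|\lambda|/h\approx5$~Hz gives $v_0=0.83$~mm/s, and the $m=0$ component appeared at an estimated relative velocity of $0.9$~mm/s. That cloud was trapped, partly thermal and time dependent, and it already contained solitons. The uniform mean field calculation does not cover such a state, whereas Eq.~(\ref{spin1}) does. It shows that the current could not have been a super-flow above $J=0.42$~mm/s. The dependence on $f_0$ could be tested by preparing a controlled population of $m=0$.

The sum rule itself can be measured with a short Raman pulse that imprints the rotation $g=e^{iqx}$ with a random phase $\alpha$. The mean energy absorbed is proportional to the parabola (\ref{parabola}). Beyond the limit there is a range of $q$ in which the pulse extracts energy from the gas.

The $F=2$ manifold of $^{87}$Rb was suggested in Refs.~\cite{zsw,zw} because it has $\lambda<0$. In this manifold the choice of components matters. A counterflow of $m=\pm1$ has $G_z=1<C/3$ and is never energetically stable. A counterflow of $m=\pm2$ reaches $J_{\max}$, provided that the interaction is nematic and $nc_\pm\ge6|\lambda|$. At the same $|\lambda|/M$, its critical relative velocity is $\sqrt3$ times that of spin 1, and its critical spin current is $2\sqrt3$ times as large.

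\section{Summary}\label{summary}
We have determined the largest pure spin current that a Bose gas can carry as a super-flow. The limit (\ref{bound}) holds for every many-body state, and its maximum (\ref{jmax}) is optimal for every integer spin and both signs of the quadratic Zeeman energy. For spin 1 it promotes the mean field critical velocity of Zhu, Sun and Wu to an exact upper limit. We have also obtained the mean field critical velocities (\ref{kc}) and (\ref{jc}) for arbitrary spin, together with exact limits for circular flows, lattices and the SOC.

Our criterion is energetic, as Landau's is, and it does not give the lifetime of a flow. Two other questions remain open: the best constant in the presence of the SOC, and whether two-body interactions alone can reach $J_{\max}$ for $F\ge3$ or for $\lambda>0$.

\end{document}
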